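\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cube}{{\overline{\square}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\MLoc}{\underline{\mathrm{M}}\mathrm{Loc}}
\newcommand{\mSm}{\mathrm{mSm}}
\newcommand{\mH}{\mathrm{mH}}
\newcommand{\M}{\mathrm{M}}
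\newcommand{\pr}{\mathrm{pr}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Cube invariance and non-abelian ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the ramification theory of modulus pairs from rank one to arbitrary rank.
Our main theorem characterizes the logarithmic Abbes--Saito filtration by homotopy theory: it gives the largest ramification condition on finite \'etale covers which is cube invariant.
The local form of this characterization recovers the upper numbering filtration in characteristic $p$ and the slope filtration of irregular connections in characteristic $0$.
We also construct an \'etale realization of the motivic homotopy category with modulus which retains wild ramification.
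Its higher homotopy is completed away from $p$, and we prove that this completion cannot be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homotopy theory in which $\A^1$ is contractible has no room for the wildly ramified covers of $\A^1$, nor for its irregular connections.
The theory of motives with modulus \cite{KMSY} is designed to keep such objects.
It works with pairs $\X=(X,D_X)$, where the divisor $D_X$ bounds the ramification of objects on the interior $X^\circ=X-|D_X|$.
Its interval is the cube $\cube=(\PP^1,[\infty])$.
Koizumi \cite{Koi} showed that the theory improves when $D_X$ is allowed to be a $\Q$-divisor and sheaves are required to be left continuous in $D_X$.
Koizumi--Miyazaki--Saito \cite{KMS} then built from $\Q$-modulus pairs an unstable motivic homotopy category $\mH(k)$.

In the abelian case, the cube produces the classical conductors by itself.
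R\"ulling--Saito \cite{RS} attached a motivic conductor to every reciprocity sheaf.
They identified it with the known conductors of characters of the fundamental group and of connections of rank one.
The logarithmic versions of these two filtrations arise from one universal construction in \cite{KMS}, and the Brylinski--Kato filtration on Witt vectors is treated in \cite{Koi}.
These constructions use abelian sheaves with transfers.
They do not apply to non-abelian covers or to connections of higher rank, which are the objects whose slopes can be non-integral.
This leaves the following question.

\begin{question}\label{question}
Is the ramification theory of arbitrary rank represented in $\mH(k)$?
If so, can it be recovered from the cube, as it can in rank one?
\end{question}

We answer both parts affirmatively.
For a smooth scheme $U$ over a perfect field $k$, put
\[
\Loc(U)=\begin{cases}
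\text{the category of finite \'etale covers of $U$}&(\mathrm{ch}(k)=p>0),\\
\text{the category of integrable connections on $U$}&(\mathrm{ch}(k)=0).
\end{cases}
\]
We call its objects \emph{local systems}.
In Definition \ref{def:MLoc} we define the full subcategory $\MLoc(\X)\subset\Loc(X^\circ)$ of local systems whose slopes on curves are uniformly smaller than the multiplicity of $D_X$.
Suppose that $\mathrm{ch}(k)>0$, that $X$ is smooth, and that $D_X=\sum r_iD_i$ has simple normal crossings support.
Then a theorem of Hu \cite{Hu} shows that $\MLoc(\X)$ consists of the covers whose logarithmic Abbes--Saito conductor \cite{AS} along $D_i$ is less than $r_i$ for all $i$.

\begin{theorem}\label{invariance}
On the category of all $\Q$-modulus pairs, $\MLoc$ satisfies \'etale descent and is invariant under proper modifications which do not change the interior.
It is also cube invariant: the functor $\MLoc(\X)\to\MLoc(\X\otimes\cube)$ is an equivalence for every $\X$.
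In particular, its underlying sheaf of groupoids is an object of $\mH(k)$.
\end{theorem}

Theorem \ref{invariance} follows quickly from the Euler characteristic formula on $\A^1$.
Our main concern is the converse.
Write $\mSm$ for the category of log-smooth $\Q$-modulus pairs.

\begin{definition}\label{def:condition}
Let $\mathrm{ch}(k)=p>0$.
A \emph{ramification condition} $\cC$ assigns to each $\X\in\mSm$ a strictly full subcategory $\cC(\X)\subset\Loc(X^\circ)$ with the following properties.
\begin{enumerate}
\item[(C1)] $\cC$ is stable under pullback, membership in $\cC(\X)$ is Nisnevich local on $X$, and $\cC(X,0)=\Loc(X)$.
\item[(C2)] $\cC(\X)$ is stable under finite products, finite disjoint unions, subobjects and quotients.
\item[(C3)] (Tame transfers) Let $f\colon\Y\to\X$ be a finite, tamely ramified morphism of curves which is \'etale over $X^\circ$, with $D_Y=f^*D_X$. If $V\in\cC(\Y)$, then the composite $V\to Y^\circ\to X^\circ$ belongs to $\cC(\X)$.
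\item[(C4)] (Left continuity) $\cC(\X)$ is the union of the $\cC(X,\lambda D_X)$ for rational $0<\lambda<1$.
\end{enumerate}
\end{definition}

These axioms do not refer to any measure of wild ramification.
For instance, they hold for $\cC(\X)=\Loc(X^\circ)$.
Our main theorem says that cube invariance supplies the measure.

\begin{theorem}\label{main}
Let $\mathrm{ch}(k)=p>0$.
Then $\MLoc$ is a ramification condition, and a ramification condition is cube invariant if and only if it is contained in $\MLoc$.
Thus the logarithmic Abbes--Saito filtration defines the largest cube invariant ramification condition.
\end{theorem}

T.~Saito \cite{Sai} characterized the Abbes--Saito filtration axiomatically, taking the classical filtration for perfect residue fields as given.
Theorem \ref{main} determines the classical filtration as well, including its numbering.
It is deduced from a local statement which holds in every characteristic.
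Let $L=\kb((1/t))$ be the local field of $\PP^1_\kb$ at infinity.
Ramification filtrations on $\Loc(L)$ are introduced in Definition \ref{def:filtration}.

\begin{theorem}\label{local}
For a left continuous ramification filtration $\Fil$ on $\Loc(L)$, the following are equivalent.
\begin{enumerate}
\item Every local system on $\A^1_\kb$ whose restriction to $L$ lies in $\Fil_1$ is trivial.
\item For every $r\in\Q_{>0}$, all slopes of all objects of $\Fil_r$ are less than $r$.
\end{enumerate}
\end{theorem}

So one universal property gives both wild ramification and irregularity in all ranks, as the construction of \cite{KMS} does in rank one.
The proof has two steps.
We first use Kummer covers to move an object violating (2) into $\Fil_1$ while keeping one of its slopes above $1$.
This use of Kummer covers together with left continuity is suggested by \cite{Koi}.
We then use the Fourier transform to extend the object to $\A^1$, at the cost of a tame summand at infinity.
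The resulting local systems generalize the Airy equation and the Airy sheaves of Katz.

Finally we consider higher homotopy in characteristic $p$.
The \'etale realization of the $\A^1$-homotopy category has to be completed away from $p$ \cite{Isa}.
The tame site of H\"ubner--Schmidt \cite{HS} keeps some $p$-primary information, but no wild ramification.
With a modulus, wild covers can be kept.
If $X^\circ$ is connected, let $\pi_1(\X)$ be the quotient of $\pi_1(X^\circ)$ which classifies $\MLoc(\X)$.
Let $\cT$ be the $\infty$-category of $\pi$-finite spaces whose homotopy groups in degrees $\geq2$ have order prime to $p$.

\begin{theorem}\label{realization}
Let $\mathrm{ch}(k)=p>0$, and let $\M(\X)\in\mH(k)$ be the object defined by $\X\in\mSm$.
\begin{enumerate}
\item There is a colimit-preserving functor $\Pi\colon\mH(k)\to\Pro(\cT)$ with the following properties.
For connected $\X$, the pro-space $\Pi\M(\X)$ is connected and has fundamental group $\pi_1(\X)$.
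For every finite $\pi_1(\X)$-module $A$ of order prime to $p$, we have
\[
\mathrm{H}^*(\Pi\M(\X),A)\simeq\mathrm{H}^*_\et(X^\circ,A).
\]
\item There is no colimit-preserving functor $\Pi'$ from $\mH(k)$ to profinite spaces such that $\Pi'\M(\X)$ and $\Pi\M(\X)$ have the same fundamental groupoid, naturally in $\X$.
\end{enumerate}
\end{theorem}

The tame Hasse--Arf theorem of \cite{KMS} says that all multiplicities in $(0,1]$ become equivalent after stabilization.
Before stabilization, every rational multiplicity is visible.

\begin{corollary}\label{jumps}
Over any perfect field and for any rational numbers $0<r<r'$, the morphism $\M(\A^1,r'[0])\to\M(\A^1,r[0])$ is not an equivalence in $\mH(k)$.
\end{corollary}

None of these results uses resolution of singularities.

\subsection*{Conventions}
The base field $k$ is perfect, with algebraic closure $\kb$.
A positive integer is \emph{tame} if it is invertible in $k$.
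When $\mathrm{ch}(k)=p>0$ we fix a prime $\ell\neq p$.
Connections are defined on vector bundles of finite rank.
A local system is \emph{trivial} if it is a disjoint union of copies of the base, respectively a direct sum of copies of $(\mathcal{O},d)$.

\section{Preliminaries}

\subsection{Modulus pairs}
We use the terminology of \cite{Koi}.
A \emph{$\Q$-modulus pair} $\X$ consists of a separated $k$-scheme $X$ of finite type and an effective $\Q$-Cartier divisor $D_X$ whose complement $X^\circ$ is smooth.
A morphism $f\colon\Y\to\X$ always means an ambient morphism, that is, a $k$-morphism $Y\to X$ with $f(Y^\circ)\subset X^\circ$ and $D_Y\geq f^*D_X$.
It is a \emph{modification} if it is proper, $D_Y=f^*D_X$, and $Y^\circ\to X^\circ$ is an isomorphism.
We have
\[
\X\otimes\cube=\bigl(X\times\PP^1,\ \pr_1^*D_X+X\times\{\infty\}\bigr).
\]
The projection $\pr\colon\X\otimes\cube\to\X$ and its zero section $i_0$ are morphisms of pairs.

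A pair is \emph{log-smooth} if $X$ is smooth and $|D_X|$ has simple normal crossings.
The $\infty$-category $\mH(k)$ of \cite{KMS} consists of the Nisnevich sheaves of spaces on $\mSm$ which invert two classes of morphisms.
These are the projections $\X\otimes\cube\to\X$, and the blow-ups along smooth centers in $|D_X|$ having normal crossings with $|D_X|$.
Such blow-ups are modifications.
For $F\in\mH(k)$ we have $\Map(\M(\X),F)\simeq F(\X)$.

\subsection{Slopes}
Let $K$ be an algebraically closed extension of $k$, let $L=K((1/t))$, and let $E$ be a local system on $\Spec L$.
In characteristic $0$, this means a finite-dimensional differential module over $(L,\partial_t)$.
We write $s(E)\in\Q_{\geq0}$ for the largest slope of $E$.

In characteristic $0$, $s(E)$ is the Poincar\'e--Katz rank.
In characteristic $p$, let $G_L^r$ be the upper numbering filtration of the absolute Galois group $G_L$, and let $G_L^{r+}$ be the closure of $\bigcup_{r'>r}G_L^{r'}$.
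Then $s(E)$ is the least $r\geq0$ such that $G_L^{r+}$ acts trivially on $E$.
For $r>0$, the group $G_L^r$ acts trivially if and only if $s(E)<r$.
The wild inertia group $P_L=G_L^{0+}$ is a pro-$p$ group.
In both cases we call $E$ \emph{tame} if $s(E)=0$.

For a finite \'etale morphism $f$, let $f_!$ be the left adjoint of $f^*$ on local systems.
It is composition with $f$ for covers, and the direct image for connections.
Let $[n]$ denote the morphism $t\mapsto t^n$.
For tame $n$ we have the standard formulas
\begin{equation}\label{kummer}
s([n]^*E)=n\,s(E),\qquad s([n]_!E)=s(E)/n.
\end{equation}
Pullback to an arbitrary extension of degree $e$ multiplies $s(E)$ by at most $e$.
See \cite[Chapter IV]{Ser}, \cite[Chapter 1]{GKM} and \cite[\S2]{Kat87}.

A \emph{test curve} for a pair $\X$ is a $k$-morphism $\gamma\colon C\to X$, where $C$ is a smooth connected curve over $\kb$ and $\gamma^{-1}(|D_X|)$ is a single closed point $c$.
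Let $m_\gamma(D_X)>0$ be the multiplicity of $\gamma^*D_X$ at $c$.
For $E\in\Loc(X^\circ)$, let $s_\gamma(E)$ be the largest slope of $\gamma^*E$ at $c$.

\begin{definition}\label{def:MLoc}
A local system $E\in\Loc(X^\circ)$ belongs to $\MLoc(\X)$ if there is $\lambda\in(0,1)$ such that
\[
s_\gamma(E)\leq\lambda\,m_\gamma(D_X)
\]
for every test curve $\gamma$.
\end{definition}

Bounding ramification on curves is a well-established device; see for example \cite{HH}.
The factor $\lambda$ makes the condition left continuous.

If $X$ is a smooth curve, the bound for pullbacks shows that $E\in\MLoc(\X)$ if and only if, at each geometric point of $|D_X|$, the largest slope of $E$ is less than the multiplicity of $D_X$.

In characteristic $p$, the category $\MLoc(\X)$ is stable under the operations in (C2).
For a profinite group $G$, a class of finite $G$-sets stable under these operations consists exactly of the finite $G/N$-sets, for a unique closed normal subgroup $N$.
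This defines the group $\pi_1(\X)$.

\begin{lemma}\label{AS}
Let $\mathrm{ch}(k)=p>0$, and let $\X\in\mSm$ with $D_X=\sum r_iD_i$ and $r_i>0$.
For $V\in\Loc(X^\circ)$, let $c_i$ be the largest logarithmic Abbes--Saito slope of $V$ at the generic point of $D_i$.
Then $V\in\MLoc(\X)$ if and only if $c_i<r_i$ for all $i$.
\end{lemma}

\begin{proof}
We apply two results of Hu \cite{Hu}, also recalled in \cite[\S4]{HT}, to the permutation $\F_\ell$-sheaf of $V$.
The first says that $s_\gamma(V)\leq m_\gamma(\sum c_iD_i)$ for every test curve.
Hence, if $c_i<r_i$ for all $i$, any $\lambda<1$ exceeding all $c_i/r_i$ works.
The second says that $c_i$ is the supremum of $s_\gamma(V)/m_\gamma(D_i)$ over the test curves which meet $D_i$ and no other component.
Hence $V\in\MLoc(\X)$ implies $c_i\leq\lambda r_i<r_i$.
\end{proof}

Lemma \ref{AS} serves only to identify $\MLoc$ with the Abbes--Saito condition.
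The proofs below do not depend on it.

\subsection{Ramification filtrations}
From now on $L=\kb((1/t))$.
A class of objects of $\Loc(L)$ is \emph{admissible} if it is closed under isomorphisms, contains the tame objects, and is stable under the following operations:
those of (C2) in characteristic $p$, and finite direct sums and direct summands in characteristic $0$.
In characteristic $p$, an admissible class is therefore the class of covers on which $N$ acts trivially, where $N\subset P_L$ is a closed normal subgroup of $G_L$.

The next definition is modeled on the ramification filtrations of \cite{RS,Koi}.
Of their trace axiom, we keep only the case of Kummer covers.

\begin{definition}\label{def:filtration}
A \emph{ramification filtration} on $\Loc(L)$ is an increasing family $(\Fil_r)_{r\in\Q_{>0}}$ of admissible classes such that
\[
[n]^*\Fil_r\subset\Fil_{nr},\qquad [n]_!\Fil_{nr}\subset\Fil_r
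\]
for all $r$ and all tame $n$.
It is \emph{left continuous} if $\Fil_r=\bigcup_{r'<r}\Fil_{r'}$ for all $r$.
\end{definition}

By \eqref{kummer}, the classes $\{E\mid s(E)<r\}$ form a left continuous ramification filtration.

\section{Cube invariance}

This section contains the proof of Theorem \ref{invariance}.
The following lemma is classical.

\begin{lemma}\label{line}
Let $K$ be an algebraically closed extension of $k$.
A local system on $\A^1_K$ whose slopes at infinity are less than $1$ is trivial.
\end{lemma}

\begin{proof}
In characteristic $p$, let $\mathcal{G}$ be the $\overline{\Q}_\ell$-sheaf defined by an irreducible representation of the monodromy group of the cover.
The Grothendieck--Ogg--Shafarevich formula gives
\[
\dim\mathrm{H}^0(\A^1_K,\mathcal{G})-\dim\mathrm{H}^1(\A^1_K,\mathcal{G})
=\operatorname{rank}\mathcal{G}-\operatorname{Sw}_\infty\mathcal{G}>0.
\]
So $\mathcal{G}$ has a nonzero section and is trivial.
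It follows that the monodromy group is trivial.

In characteristic $0$, the same formula holds for de Rham cohomology, with the irregularity in place of the Swan conductor \cite[II.6]{Del}.
So a nonzero connection with slopes less than $1$ contains $(\mathcal{O},d)$.
The quotient again has slopes less than $1$.
We conclude by induction on the rank, since $\mathrm{H}^1_{\mathrm{dR}}(\A^1_K)=0$.
\end{proof}

\begin{lemma}\label{family}
Let $U$ be a smooth $k$-scheme.
The functor $\pr^*\colon\Loc(U)\to\Loc(U\times\A^1)$ is fully faithful.
Its essential image contains every $E$ whose restriction to $\{u\}\times\A^1$ has slopes less than $1$ at infinity for all $u\in U(\kb)$.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected, with function field $F$.

Suppose that $\mathrm{ch}(k)=p>0$.
The zero section shows that $\pi_1(U\times\A^1)\to\pi_1(U)$ is surjective, so $\pr^*$ is fully faithful.
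Let $E$ be as in the statement, of degree $d$.
By Lemma \ref{line}, the geometric fibers of $E\to U$ over closed points have $d$ connected components.
The number of geometric connected components of the fibers is a constructible function \cite[9.7.9]{EGA}.
Hence $E$ is trivial over $\A^1_{\overline{F}}$.
The exact sequence
\[
\pi_1(\A^1_{\overline{F}})\to\pi_1(\A^1_F)\to\pi_1(\Spec F)\to1
\]
then shows that $E$ and $\pr^*i_0^*E$ are isomorphic over $\A^1_F$.
The isomorphism extends to $U\times\A^1$, because this scheme is normal.

Suppose that $\mathrm{ch}(k)=0$.
The kernel of $\nabla_{\partial_t}$ on $\pr_*\pr^*E_0=E_0[t]$ is $E_0$.
Applying this to internal Hom connections gives full faithfulness, so we may assume that $U=\Spec R$.
Choose a cyclic vector for $E$ over $(F(t),\partial_t)$.
Over a dense open subset of $U$, it remains cyclic on the fibers, and the coefficients of its differential operator keep their orders at $t=\infty$.
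These orders determine the largest slope.
Hence $E$ has slopes less than $1$ on $\A^1_{\overline{F}}$, and it is trivial there by Lemma \ref{line}.

Put $N=\Gamma(U\times\A^1,E)$.
Since $N$ embeds in $N\otimes_R\overline{F}$, the operator $\nabla_{\partial_t}$ is locally nilpotent on $N$.
It satisfies $[\nabla_{\partial_t},t]=1$.
Taylor's formula therefore gives $N=N_0\otimes_kk[t]$, where $N_0=\ker\nabla_{\partial_t}\simeq N/tN$.
By integrability, $N_0$ is stable under the vector fields of $U$.
Thus $E$ is the pullback of the connection $N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
We first check functoriality.
Let $f\colon\Y\to\X$ be a morphism, let $E\in\MLoc(\X)$, and let $\gamma$ be a test curve for $\Y$.
If $f\gamma$ does not meet $|D_X|$, then $s_\gamma(f^*E)=0$.
Otherwise $f\gamma$ is a test curve for $\X$, and $m_{f\gamma}(D_X)\leq m_\gamma(D_Y)$.
So $f^*E\in\MLoc(\Y)$, with the same $\lambda$.

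Local systems satisfy \'etale descent.
An \'etale covering of $X$ has a finite subcovering, and a test curve lifts to one of its members after passing to an \'etale neighborhood of $c$.
This changes neither $s_\gamma$ nor $m_\gamma$.
Taking the largest of finitely many constants $\lambda$, we see that membership in $\MLoc$ is \'etale local.
Hence $\MLoc$ satisfies descent.

If $\Y\to\X$ is a modification, every test curve for $\X$ lifts uniquely to $\Y$ by the valuative criterion of properness.
The lift has the same multiplicity, so $\MLoc(\X)\simeq\MLoc(\Y)$.

Finally, let $E\in\MLoc(\X\otimes\cube)$.
For $u\in X^\circ(\kb)$, the line $\{u\}\times\PP^1$ is a test curve of multiplicity $1$.
Lemma \ref{family} gives $E\simeq\pr^*i_0^*E$, and $i_0^*E\in\MLoc(\X)$ by functoriality.
The same lemma shows that $\pr^*$ is fully faithful.
\end{proof}

\section{Maximality}

We now prove Theorems \ref{local} and \ref{main}.
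The main input is a converse to Lemma \ref{line}: every local object with slopes greater than $1$ occurs on the affine line.

\begin{lemma}\label{fourier}
Let $N$ be a continuous $\overline{\Q}_\ell$-representation of $G_L$ if $\mathrm{ch}(k)>0$, and a connection on $L$ if $\mathrm{ch}(k)=0$.
Suppose that all slopes of $N$ are greater than $1$.
Then there is a lisse $\overline{\Q}_\ell$-sheaf, respectively a connection, $\mathcal{G}$ on $\A^1_\kb$ such that $\mathcal{G}|_L\simeq N\oplus T$ with $T$ tame.
\end{lemma}

\begin{proof}
We combine three known results.
\begin{enumerate}
\item[(a)] The local Fourier transform $\mathcal{F}^{(\infty,\infty)}$ is an autoequivalence of the category of local objects all of whose slopes are greater than $1$.
See \cite[Th\'eor\`eme 2.4.3]{Lau} and \cite[Proposition 3.12]{BE}.
\item[(b)] Every local object at $\infty$ extends to a lisse sheaf, respectively a connection, on $\Gm$ which is tame at $0$.
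See \cite{Kat86} and \cite[Theorem 2.4.10]{Kat87}.
\item[(c)] Let $\mathcal{M}$ be a lisse sheaf, respectively a connection, on $\Gm$ all of whose slopes at $\infty$ are greater than $1$.
Let $j\colon\Gm\to\A^1$ be the inclusion.
Then the Fourier transform of $j_!\mathcal{M}$, respectively of the $\mathcal{D}$-module $j_*\mathcal{M}$, is up to shift a lisse sheaf, respectively a connection, on all of $\A^1$.
By the principle of stationary phase, its restriction to $L$ is the direct sum of $\mathcal{F}^{(\infty,\infty)}(\mathcal{M}|_L)$ and a contribution from the point $0$.
That contribution is tame if $\mathcal{M}$ is tame at $0$.
See \cite[\S\S2.3--2.4]{Lau} and \cite[\S\S7.3--7.4]{ESDE} for sheaves, and \cite[Chapter V]{Mal} and \cite{GL} for connections.
\end{enumerate}
By (a), we have $N\simeq\mathcal{F}^{(\infty,\infty)}(N')$, where $N'$ has all slopes greater than $1$.
Extend $N'$ to $\mathcal{M}$ by (b), and let $\mathcal{G}$ be the Fourier transform in (c).
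\end{proof}

\begin{lemma}\label{globalization}
Let $\mathcal{A}$ be an admissible class which contains an object $E$ with $s(E)>1$.
Then there is a non-trivial local system $W$ on $\A^1_\kb$ with $W|_L\in\mathcal{A}$.
\end{lemma}

\begin{proof}
In characteristic $0$, let $N\neq0$ be the part of the slope decomposition of $E$ with slopes greater than $1$.
It is a direct summand of $E$, so $N\in\mathcal{A}$.
The connection $W=\mathcal{G}$ of Lemma \ref{fourier} has the required properties.

In characteristic $p$, let $H\subset P_L$ be the closed normal subgroup of $G_L$ which defines $\mathcal{A}$.
Let $\Gamma$ be the finite quotient of $G_L$ which acts faithfully on $E$.
The image of $H$ in $\Gamma$ is trivial, and the image of $G_L^{1+}$ is not.
Choose an irreducible $\overline{\Q}_\ell$-representation $N$ of $\Gamma$ on which $G_L^{1+}$ acts non-trivially.
Being irreducible, $N$ has a single slope, and this slope is greater than $1$.
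Take $\mathcal{G}$ as in Lemma \ref{fourier}.
The group $H$ acts trivially on $N$, and it acts trivially on $T$ because $H\subset P_L$.
On the other hand, $P_L$ acts non-trivially on $N$.

Choose a $\pi_1(\A^1_\kb)$-stable lattice in $\mathcal{G}$ over the ring of integers of a finite extension of $\Q_\ell$.
Let $W$ be the Galois cover of $\A^1_\kb$ defined by the kernel of the residual representation.
Then $H$ acts trivially on $W|_L$, so $W|_L\in\mathcal{A}$.
The automorphisms of the lattice which reduce to the identity form a pro-$\ell$ group, whereas $P_L$ is a pro-$p$ group.
Hence $P_L$ still acts non-trivially on the residual representation, and $W$ is non-trivial.
\end{proof}

\begin{lemma}\label{bound}
Let $\Fil$ be a ramification filtration, not necessarily left continuous, which satisfies condition (1) of Theorem \ref{local}.
Then $s(E)\leq r$ for every $E\in\Fil_r$.
\end{lemma}

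\begin{proof}
Suppose that $E\in\Fil_r$ and $s(E)>r$.
Quotients of tame integers are dense in $\mathbb{R}_{>0}$, so there are tame $m,n$ with $r<n/m<s(E)$.
Put $E'=[n]_![m]^*E$.
Definition \ref{def:filtration} and \eqref{kummer} give
\[
E'\in\Fil_{mr/n}\subset\Fil_1,\qquad s(E')=m\,s(E)/n>1.
\]
Lemma \ref{globalization}, applied to $\mathcal{A}=\Fil_1$, now contradicts condition (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{line} shows that (2) implies (1).
Assume (1), and let $E\in\Fil_r$.
By left continuity, $E\in\Fil_{r'}$ for some $r'<r$.
Lemma \ref{bound} gives $s(E)\leq r'<r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The category $\MLoc$ satisfies (C1) by Theorem \ref{invariance}, and it satisfies (C2) and (C4) by its definition.
A tame extension of local fields with residue field $\kb$ is a Kummer extension.
So (C3) follows from \eqref{kummer} and the description of $\MLoc$ on curves.

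Let $\cC$ be a ramification condition contained in $\MLoc$.
By Theorem \ref{invariance}, every $V\in\cC(\X\otimes\cube)$ is isomorphic to $\pr^*i_0^*V$, and $i_0^*V\in\cC(\X)$ by (C1).
Since $\pr^*$ is fully faithful, $\cC$ is cube invariant.

Conversely, suppose that $\cC$ is cube invariant.
We show that $\cC\subset\MLoc$ in three steps.

\emph{Step 1: curves over $\kb$.}
A smooth curve over $\kb$, with a divisor and a cover of its interior, has a model over a finite extension $k'\subset\kb$ of $k$.
Since $k$ is perfect, the model of the pair is an object of $\mSm$.
We say that the cover lies in $\cC$ if some model does.
Two models become isomorphic over a larger finite extension, and enlarging $k'$ is a pullback.
Hence (C1), (C2) and (C3) carry over to curves over $\kb$.
Cube invariance for the pairs $(\Spec k',0)$ shows that every cover in $\cC(\PP^1_\kb,[\infty])$ is trivial.

\emph{Step 2: the associated filtration.}
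Consider the \'etale neighborhoods $(C,c)$ of $\infty$ in $\PP^1_\kb-\{0\}$ in which $c$ is the only point above $\infty$.
A henselian discrete valuation field has the same absolute Galois group as its completion.
Therefore $\Loc(L)$ is the filtered colimit of the categories $\Loc(C-\{c\})$.
Let $\Fil_r$ be the class of covers isomorphic to $V|_L$ for some $(C,c)$ and some $V\in\cC(C,r[c])$.

These classes increase with $r$ by (C1).
They are stable under the operations in (C2), because each operation can be carried out on a sufficiently small common neighborhood.

Let $n$ be tame, and let $f\colon(C_n,c_n)\to(C,c)$ be the base change of $[n]$.
Then
\[
f\colon(C_n,nr[c_n])\to(C,r[c])
\]
is a morphism of the kind considered in (C3).
Pullback along $f$ gives $[n]^*\Fil_r\subset\Fil_{nr}$.
The morphism $[n]$ is finite and has one point above $\infty$, so the $(C_n,c_n)$ are cofinal among the \'etale neighborhoods of $\infty$ in the source.
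Hence (C3) gives $[n]_!\Fil_{nr}\subset\Fil_r$.
Applied to the cover of degree $1$, this shows that $\Fil_r$ contains the connected tame covers, and hence all tame covers.
Thus $\Fil$ is a ramification filtration.

\emph{Step 3: the bound.}
Let $W$ be a cover of $\A^1_\kb$ with $W|_L\in\Fil_1$.
Then $W|_{C-\{c\}}\in\cC(C,[c])$ for a sufficiently small neighborhood $(C,c)$.
We also have $W\in\cC(\A^1_\kb,0)$.
The schemes $C$ and $\A^1_\kb$ form a Nisnevich covering of $\PP^1_\kb$, so $W\in\cC(\PP^1_\kb,[\infty])$.
By Step 1, $W$ is trivial.
Lemma \ref{bound} therefore applies to $\Fil$.

Now let $V\in\cC(\X)$.
By (C4), we have $V\in\cC(X,\lambda D_X)$ for some $\lambda<1$.
For any test curve $\gamma\colon C\to X$, axiom (C1) gives
\[
\gamma^*V\in\cC\bigl(C,\lambda m_\gamma(D_X)[c]\bigr).
\]
After shrinking $C$, the inverse of a local parameter at $c$ makes $(C,c)$ one of the neighborhoods of Step 2.
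Lemma \ref{bound} gives $s_\gamma(V)\leq\lambda m_\gamma(D_X)$.
Since $\lambda$ does not depend on $\gamma$, we obtain $V\in\MLoc(\X)$.
\end{proof}

\section{Examples}

\subsection{Rational slopes}

\begin{proof}[Proof of Corollary \ref{jumps}]
Choose tame integers $m,n$ with $r<m/n<r'$.
On $\Gm$, let $E$ be the cover $y^p-y=t^{-m}$ in characteristic $p$, and the connection $d+d(t^{-m})$ in characteristic $0$.
By \eqref{kummer}, the largest slope of $[n]_!E$ at $0$ is $m/n$.
So $[n]_!E$ belongs to $\MLoc(\A^1,r'[0])$ but not to $\MLoc(\A^1,r[0])$.
The object of $\mH(k)$ given by Theorem \ref{invariance} thus does not invert the morphism in question.
\end{proof}

\subsection{The Hermitian curve}
Let $\mathrm{ch}(k)=p>0$, and let $k'$ be a finite extension of $k$ containing $\F_{p^2}$.
Put
\[
\X_r=\bigl(\PP^1_{k'}-\{0\},\ r[\infty]\bigr)\in\mSm.
\]
The interior of $\X_r$ is $\mathbb{G}_{m,k'}$.
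The next lemma provides the obstruction in Theorem \ref{realization}(2).

\begin{lemma}\label{hermitian}
The inflation map
\[
\mathrm{H}^2(\pi_1(\X_{1/p}),\F_p)\to\mathrm{H}^2(\pi_1(\X_1),\F_p)
\]
is not injective.
\end{lemma}

\begin{proof}
The Hermitian curve $y^p+y=x^{p+1}$ has the well-known automorphisms
\[
(x,y)\mapsto(\zeta x+a,\ y+a^p\zeta x+b),\qquad
\zeta,a,b\in\F_{p^2},\quad\zeta^{p+1}=1,\quad b^p+b=a^{p+1}.
\]
They form a group $G$ of order $p^3(p+1)$.
Those with $\zeta=1$ and $a=0$ form a central subgroup $Z\simeq\F_p$.
The function $t=(x^{p^2}-x)^{p+1}$ is invariant, and over $t\neq0$ it makes the curve a $G$-torsor.
Let $\rho\colon\pi_1(\mathbb{G}_{m,k'})\to G$ be the corresponding homomorphism.

There is one point above $t=\infty$.
There the functions $x$ and $y$ have valuations $-p$ and $-(p+1)$, so $\varpi=x/y$ is a uniformizer.
For $g\in G$ with $\zeta=1$, we have
\[
g(\varpi)-\varpi=\frac{ay-a^px^2-bx}{y\cdot g(y)}.
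\]
This has valuation $2$ if $a\neq0$, and valuation $p+2$ if $a=0$ and $b\neq0$.
So the lower ramification groups satisfy $G_0=G$, $|G_1|=p^3$, $G_2=\dots=G_{p+1}=Z$ and $G_{p+2}=1$.
The positive upper breaks are
\[
\frac1{p+1}\qquad\text{and}\qquad\frac1{p+1}+\frac{p}{p^2(p+1)}=\frac1p.
\]
Thus the largest slope of $\rho$ is $1/p$, and that of $\overline{\rho}=\rho\bmod Z$ is $1/(p+1)$.
It follows that $\rho$ factors through $\pi_1(\X_1)$, and that $\overline{\rho}$ factors through $\pi_1(\X_{1/p})$.

Let $\alpha\in\mathrm{H}^2(\pi_1(\X_{1/p}),Z)$ be the pullback under $\overline{\rho}$ of the class of the extension $G\to G/Z$.
Its inflation to $\pi_1(\X_1)$ vanishes, because $\rho$ lifts $\overline{\rho}$.
Suppose that $\alpha=0$.
Then $\overline{\rho}$ has a second lift $\rho'$ which is trivial on $G_L^{1/p}$.
Since $Z$ is central, $\chi=\rho\rho'^{-1}$ is a character with values in $Z$.
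It agrees with $\rho$ on $G_L^{1/p}$, so its slope is $1/p$.
This contradicts the Hasse--Arf theorem.
Hence $\alpha\neq0$.
\end{proof}

\begin{remark}
Theorem \ref{local} needs the axiom on $[n]_!$.
Without it, one could take $\Fil_r=\{s<r\}$ for $r\leq1$ and $\Fil_r=\Loc(L)$ for $r>1$.
In characteristic $p$, it also needs left continuity.
Indeed, put $\Fil_r=\{s<r\}$ if $r$ is a quotient of tame integers, and $\Fil_r=\{s\leq r\}$ otherwise.
This ramification filtration satisfies (1), but the cover of slope $1/p$ above violates (2).
\end{remark}

\section{Relation to motivic homotopy theory with modulus}

In this section $\mathrm{ch}(k)=p>0$, and we prove Theorem \ref{realization}.

The long exact sequence of homotopy groups shows that $\cT$ is closed under finite limits of spaces.
We identify $\Pro(\cT)$ with the opposite of the $\infty$-category of left exact functors from $\cT$ to spaces.

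For $T\in\cT$ and a smooth $k$-scheme $U$, let $\Gamma(U,T)$ be the space of sections of the constant \'etale sheaf $T$.
It is left exact in $T$ and satisfies \'etale descent in $U$.
A point $x\in\Gamma(U,T)$ gives a section of the finite groupoid $\tau_{\leq1}T$.
On each connected component of $U$, this section selects a component of $T$ and a torsor under its fundamental group.
These torsors form a cover $V_x$ of $U$, well defined up to isomorphism.

\begin{definition}
For $\X\in\mSm$, let $F_T(\X)\subset\Gamma(X^\circ,T)$ be the union of the connected components of those $x$ for which $V_x\in\MLoc(\X)$.
\end{definition}

This is functorial in $\X$.
It is also functorial in $T$, since extending the structure group of a torsor does not increase its slopes.

\begin{lemma}\label{FT}
For every $T\in\cT$, the presheaf $F_T$ belongs to $\mH(k)$.
\end{lemma}

\begin{proof}
Descent and invariance under modifications follow from Theorem \ref{invariance}.
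That theorem also gives cube invariance when $T$ is a finite groupoid, because a torsor is a cover with a group action.

In general, we compare the fibers of $F_T\to F_{\tau_{\leq1}T}$.
Put $U=X^\circ$ and fix $x\in F_{\tau_{\leq1}T}(\X)$.
Let $\mathcal{F}$ be the \'etale sheaf on $U$ obtained as the fiber of $T\to\tau_{\leq1}T$ over $x$.
The fiber of $F_T(\X)$ over $x$ is $\Gamma(U,\mathcal{F})$.
We must show that
\begin{equation}\label{fibers}
\Gamma(U,\mathcal{F})\to\Gamma(U\times\A^1,\pr^*\mathcal{F})
\end{equation}
is an equivalence.

The sheaf $\mathcal{F}$ is locally constant, with simply connected stalks in $\cT$.
So it has a finite Postnikov tower starting from $\tau_{\leq1}\mathcal{F}=*$, in which $\tau_{\leq n}\mathcal{F}$ is the fiber of a morphism
\[
\tau_{\leq n-1}\mathcal{F}\to K(\mathcal{A}_n,n+1);
\]
see \cite[\S7.2.2]{HTT}.
Here $\mathcal{A}_n$ is a locally constant sheaf of finite abelian groups on $U$, of order prime to $p$.
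The cohomology of such a sheaf is $\A^1$-invariant \cite[XV, Corollaire 2.2]{SGA4}.
Induction on $n$ shows that \eqref{fibers} is an equivalence.
\end{proof}

\begin{lemma}\label{leftexact}
The functor $\cT\to\mH(k)$ sending $T$ to $F_T$ is left exact.
\end{lemma}

\begin{proof}
It preserves the final object.
Let $T=T_1\times_{T_0}T_2$, and let $x\in\Gamma(X^\circ,T)$ have images $x_1,x_2$.
Since $\Gamma(X^\circ,-)$ is left exact, it suffices to show that $V_x\in\MLoc(\X)$ whenever $V_{x_1},V_{x_2}\in\MLoc(\X)$.

For each base point, the kernel of $\pi_1T\to\pi_1T_1\times\pi_1T_2$ is a quotient of $\pi_2T_0$, so its order is prime to $p$.
A homomorphism from a pro-$p$ group to $\pi_1T$ is therefore trivial as soon as its two projections are.
Applying this to the wild ramification groups of a test curve $\gamma$, we get
\[
s_\gamma(V_x)=\max\{s_\gamma(V_{x_1}),s_\gamma(V_{x_2})\}.
\]
This proves the claim.
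\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
(1) For $B\in\mH(k)$, define
\[
\Pi(B)(T)=\Map_{\mH(k)}(B,F_T).
\]
By Lemmas \ref{FT} and \ref{leftexact}, this is an object of $\Pro(\cT)$.
It takes colimits in $B$ to pointwise limits of left exact functors, which are colimits in $\Pro(\cT)$.
By construction,
\[
\Map(\Pi\M(\X),T)\simeq F_T(\X).
\]
Let $\X$ be connected.
Taking for $T$ the finite sets, and then the classifying spaces of finite groups, shows that $\Pi\M(\X)$ is connected with fundamental group $\pi_1(\X)$.

Let $A$ be as in the statement, and let $G$ be a finite quotient of $\pi_1(\X)$ through which the action factors.
For $n\geq2$, let $T\in\cT$ be the homotopy quotient of $K(A,n)$ by $G$.
Then $\tau_{\leq1}T=BG$.
So the maps
\[
F_T(\X)\to F_{BG}(\X)\qquad\text{and}\qquad\Gamma(X^\circ,T)\to\Gamma(X^\circ,BG)
\]
have the same fiber over the given $G$-torsor.
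For $0\leq i\leq n$, the $(n-i)$-th homotopy group of the first fiber is $\mathrm{H}^i(\Pi\M(\X),A)$, and that of the second is $\mathrm{H}^i_\et(X^\circ,A)$.

(2) Suppose that $\Pi'$ exists.
The spaces $\Map(\Pi'\M(\X),K(\F_p,n))$ for $n\geq0$ form a presheaf of spectra on $\mSm$.
Since $\Pi'$ preserves colimits, this presheaf is a Nisnevich sheaf.
It is cube invariant and blow-up invariant, because it factors through $\M$.

The tame Hasse--Arf theorem \cite[Theorem 1.1(2)]{KMS} says that such a sheaf of spectra inverts $(X,Z)\to(X,\varepsilon Z)$ whenever $Z$ is a smooth divisor on a smooth scheme $X$ and $\varepsilon\in(0,1]\cap\Q$.
Hence
\[
\mathrm{H}^2(\Pi'\M(\X_{1/p}),\F_p)\to\mathrm{H}^2(\Pi'\M(\X_1),\F_p)
\]
is an isomorphism.
For a connected profinite space $S$, the natural map $\mathrm{H}^2(\pi_1S,\F_p)\to\mathrm{H}^2(S,\F_p)$ is injective.
It follows that
\[
\mathrm{H}^2(\pi_1(\X_{1/p}),\F_p)\to\mathrm{H}^2(\pi_1(\X_1),\F_p)
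\]
is injective, contrary to Lemma \ref{hermitian}.
\end{proof}

\end{document}
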